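# Positive Energy versus Integrability in Coupled KdV Equations and their Non-Relativistic Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ coupled KdV equations, seen as a Lie-Poisson system for $N$ Virasoro algebras, together with their non-relativistic limits. For two fields, Oblak constructed such limits with positive energy and reported that they are integrable. We show that they are not: their only local charges are momentum and energy. This follows from a classification valid for any number of fields. A system with positive energy and non-degenerate central charges has a higher local charge if and only if it contains a decoupled KdV equation or a decoupled copy of the original Hirota-Satsuma system. The latter lives on the complex Virasoro algebra, and never arises from real Virasoro algebras or their contractions. The proof rests on a soft theorem for resonant waves.

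## 1 Introduction

The Korteweg-de Vries (KdV) equation is the Lie-Poisson equation of the Virasoro algebra for a positive quadratic Hamiltonian [1], and it has infinitely many local conserved charges [2]. It is natural to ask whether positivity and integrability can still coexist when several KdV fields interact.

Oblak [3] considered a left-mover and a right-mover with a general quadratic coupling, and contracted their two Virasoro algebras to BMS$_3$/GCA$_2$. He found that the non-relativistic limit can be local and have positive energy. He also identified the limiting equations with system (iv) of Sakovich's list [4], and concluded that they are integrable. This would provide a positive-energy counterpart to the integrable BMS$_3$ system of [5], whose Hamiltonian is indefinite.

We will see that the limit exists as described, but that the identification and the integrability claim are incorrect. More generally, we classify the positive-energy Lie-Poisson equations of KdV type, with any number of fields and non-degenerate central charges, that have even one higher charge. Only two building blocks can carry such a charge: KdV itself, and the original system of Hirota and Satsuma [6].

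The closest earlier work is that of Mikhailov, Novikov and Wang [7], who classify homogeneous two-component hierarchies starting at order three or five. For two fields, the existence of an infinite hierarchy can be checked against their lists. They also show that one symmetry implies infinitely many, provided the system is already approximately integrable at quadratic order. Our nonlinearities are more special than theirs. However, we allow any number of fields and repeated dispersion coefficients, and we assume nothing beyond a single charge. The Lie algebras that we use go back to [8]. Their known bi-Hamiltonian Euler equations [9, 10] use an inertia operator compatible with an underlying product, whereas ours is an arbitrary positive one.

Our argument uses two established tools: the symbolic representation of differential polynomials (see e.g. [7, 11]), and the principle of Zakharov and Schulman that extra charges force resonant amplitudes to vanish [12]. We apply them in a limit where one wave has small momentum, in the spirit of Weinberg's soft theorems [13]. One step also borrows the pole-cancellation idea familiar from affine Toda theory [14].

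The plan is as follows. Section 2 introduces the equations and states the classification. Section 3 derives the soft theorem, and section 4 solves the resulting constraints. Section 5 applies the result to non-relativistic limits.

## 2 Coupled KdV equations as Lie-Poisson systems

Let $\mathbb A$ be a real commutative associative algebra with unit, of finite dimension $N$. Periodic $\mathbb A$-valued functions form a Lie algebra under $[u,v]=uv'-u'v$. A linear form $\theta$ on $\mathbb A$ defines a central extension through the cocycle $\int\theta(uv''')\,dx$. The components of $12\theta$ are the central charges.

An inner product $\langle\cdot,\cdot\rangle$ on $\mathbb A$ relates the momentum $m=\langle u,\cdot\rangle$ to the velocity $u$. The Hamiltonian and its Lie-Poisson equation are

$$H=\int_0^{2\pi}\frac{dx}{4\pi}\langle u,u\rangle,\qquad \langle\dot u,b\rangle=\theta(u'''b)-\langle u',ub\rangle-2\langle u,u'b\rangle\quad\text{for all } b\in\mathbb A. \tag{1}$$

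Throughout, we assume that **$\langle\cdot,\cdot\rangle$ is positive-definite and the bilinear form $\theta(ab)$ is non-degenerate.**

For $\mathbb A=\mathbb R^N$, eq. (1) describes $N$ coupled KdV fields,

$$\dot T_i=-u_iT_i'-2u_i'T_i+\frac{c_i}{12}u_i''',\qquad u_i=\sum_j A_{ij}T_j, \tag{2}$$

where the matrix $A$ is positive-definite and all $c_i\neq0$.

To recover the limit of [3], write $\mathbb R^2=\mathbb R[\epsilon]/(\epsilon^2-V^{-2})$, where $V$ is the speed of light. Set $j=m(1)$ and $p=m(\epsilon)$, so that the two KdV fields are $(j\pm Vp)/2$. Keep the energy density $Cp^2+2Djp+Ej^2$ fixed, as well as $c_1=12\theta(1)$ and $c_2=12\theta(\epsilon)$. As $V\to\infty$ the algebra becomes $\mathbb R[\epsilon]/(\epsilon^2)$, and (1) becomes

$$\begin{aligned}\dot j&=-3Ejj'-3D(jp)'-3Cpp'+\tfrac{Ec_1+Dc_2}{12}j'''+\tfrac{Dc_1+Cc_2}{12}p''',\\ \dot p&=-3Dpp'-Ejp'-2Ej'p+\tfrac{c_2}{12}(Ej+Dp)'''.\end{aligned} \tag{3}$$

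Our assumptions now read $E>0$, $CE>D^2$ and $c_2\ne0$.

The construction extends to $N$ fields. Take $\mathbb R^N=\mathbb R[\epsilon]/\prod_i(\epsilon-z_i/V)$ with distinct real $z_i$, and hold $\theta$ and $\langle\cdot,\cdot\rangle$ fixed in the basis $1,\epsilon,\dots,\epsilon^{N-1}$, with $\theta(\epsilon^{N-1})\neq0$. Then $V\to\infty$ gives a local positive-energy system on $\mathbb R[\epsilon]/(\epsilon^N)$.

In general, define the dispersion operator $\Lambda$ and a symmetric trilinear form $\tau$ by

$$\langle\Lambda a,b\rangle=\theta(ab),\qquad \tau(a,b,c)=\theta(abc).$$

The operator $\Lambda$ is symmetric and invertible. We write $\mathbb A_\lambda$ for its eigenspaces and $\Pi_\lambda$ for the projectors onto them. In an orthonormal eigenbasis $e_a$,

$$e_ae_b=\sum_c\frac{\tau_{abc}}{\lambda_c}e_c,\qquad \dot u_c=\lambda_cu_c'''-\sum_{a,b}\tau_{abc}\Big(\frac1{\lambda_a}+\frac2{\lambda_b}\Big)u_a'u_b. \tag{4}$$

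A *summand* is a non-zero $\Lambda$-invariant ideal of $\mathbb A$. Its orthogonal complement is the same for $\langle a,b\rangle$ and for $\theta(ab)$, so it is also an ideal, and (1) splits into two independent systems. We call the system *indecomposable* if its only summand is $\mathbb A$.

A one-dimensional summand is a *KdV summand*. A *Hirota-Satsuma summand* is a copy of $\mathbb C$ with $\Lambda1=\lambda1$ and $\Lambda i=-2\lambda i$. On the latter, $u=v+iw$ satisfies

$$\dot v=\lambda v'''-3vv'-\tfrac32ww',\qquad \dot w=-2\lambda w'''+3vw'. \tag{5}$$

Up to rescalings, this is the integrable system of [6], or system (i) of [4].

A *charge* is a conserved functional whose density is a polynomial in $u,u',u'',\dots$, with constant coefficients and no constant term. Give $u$ weight 2 and $\partial_x$ weight 1. Since (1) is homogeneous, the homogeneous parts of a charge are separately conserved. The same holds for the Taylor series of a density analytic at $u=0$, so such densities give nothing new. The momentum $J=\int\langle u,1\rangle dx$ has weight 2, and $H$ has weight 4. A *higher charge* is a non-zero charge of weight at least 5.

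**Theorem.** *(i) Eq. (1) has a higher charge if and only if it has a KdV summand or a Hirota-Satsuma summand.*

*(ii) If the system is indecomposable and is neither KdV nor (5), then every charge is a linear combination of $J$ and $H$.*

KdV and (5) have polynomial charges of arbitrarily high weight [2, 15, 16], which gives the "if" part of (i). The next two sections prove the rest.

## 3 A higher charge implies a soft theorem

### The commuting flow

Let $F\neq0$ be a charge of weight $n+1\geq3$. Its part of lowest degree $r$ in $u$ is conserved by $\dot u=\Lambda u'''$, and $r\geq2$ because linear terms are total derivatives. Each component of the Fourier symbol of this part is therefore annihilated by $\sum_{i=1}^r\lambda_ik_i^3$ on the hyperplane $\sum_i k_i=0$. That polynomial is non-zero for $r\geq3$. Hence $r=2$, $n\geq3$, and

$$F=\int\frac{dx}{4\pi}\langle u,M\partial_x^{n-3}u\rangle+\text{higher degrees},\qquad M\neq0,\quad M\Lambda=\Lambda M,\quad M^T=(-1)^{n+1}M.$$

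Since $\{F,H\}=0$, the Hamiltonian flow of $F$ commutes with (1). It has the form

$$\Omega\,\partial_x^nu+G_2+G_3+\dots,\qquad \Omega=\Lambda M,\qquad \Omega^T=(-1)^{n+1}\Omega,$$

where $G_r$ has degree $r$. The operator $\Omega$ commutes with $\Lambda$ and is diagonalizable over $\mathbb C$. Its kernel $\mathcal K$ and its range $\mathcal R\neq0$ are $\Lambda$-invariant orthogonal complements.

We represent a vector field of degree $r$ by its polarization on waves $a_ie^{k_ix}$, $i=1,\dots,r$, with complex momenta $k_i$. We pair the result with one more vector $a_{r+1}$, to which we assign the momentum $k_{r+1}=-(k_1+\dots+k_r)$. Take $a_i\in\mathbb A_{\lambda_i}$. Commutators with the two linear flows then act as

$$\delta_\Lambda=\sum_{i=1}^{r+1}\lambda_ik_i^3=:\omega,\qquad \delta_\Omega=\sum_{i=1}^{r+1}k_i^n\,\Omega_i,$$

where $\Omega_i$ acts on $a_i$.

Let $Q$ be the quadratic term in (4). For quadratic fields $X,Y$, let $X\circ Y$ be the derivative of $X$ along $Y$. Its symbol is a sum over the three ways of feeding two of three inputs into $Y$. Both $\delta_\Lambda$ and $\delta_\Omega$ obey the Leibniz rule for $\circ$. In degrees two and three, commutativity of the flows reads

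$$\delta_\Lambda G_2=\delta_\Omega Q,\qquad \delta_\Lambda G_3=Q\circ G_2-G_2\circ Q. \tag{6}$$

Introduce the rational symbol $h=Q/\omega$ and the *amplitude* $\mathcal M=Q\circ h$. Then $G_2=\delta_\Omega h$, so

$$\delta_\Omega\mathcal M=(\delta_\Omega Q)\circ h+Q\circ G_2,\qquad \delta_\Lambda(G_2\circ h)=(\delta_\Omega Q)\circ h+G_2\circ Q.$$

With (6), this gives $\delta_\Omega\mathcal M=\delta_\Lambda(G_3+G_2\circ h)$. Therefore

$$\delta_\Omega\mathcal M=0\quad\text{wherever }\omega=0\text{ and }h\text{ has no pole.} \tag{7}$$

### Three-wave resonances

Let $k_1+k_2+k_3=0$. By (4),

$$\langle Q(a_1,a_2),a_3\rangle=\gamma_3\,\tau(a_1,a_2,a_3),\qquad \gamma_3=\sigma_2-\sigma_1,\qquad \sigma_1=\frac{k_2-k_3}{\lambda_1},$$

and the other $\gamma_i,\sigma_i$ are defined cyclically. Direct expansion gives

$$\lambda_2k_2^3\gamma_1-\lambda_1k_1^3\gamma_2=\sigma_3\,\omega. \tag{8}$$

We view $\omega$ as a binary cubic, and call a root *regular* if the $\gamma_i$ do not all vanish there. By (8), all three $\gamma_i$ are non-zero at a regular root with $k_1k_2k_3\neq0$.

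At an irregular root $\sigma_1=\sigma_2=\sigma_3\neq0$. This requires $\lambda_1+\lambda_2+\lambda_3=0$, and $k$ must be proportional to a real vector. The roots themselves behave as follows.

- If $\sum\lambda_i=0$, then $\omega=-(k_1k_2+k_2k_3+k_3k_1)\sum\lambda_ik_i$. Both roots of the quadratic factor are regular and have $k_1k_2k_3\neq0$.
- If $\sum\lambda_i\neq0$, all roots are regular.
- A root with $k_3=0$ exists only if $\lambda_1=\lambda_2$. It is then simple, since

$$\omega=3\lambda_1k_3(k_1k_2-sk_3^2),\qquad s=\frac{\lambda_1-\lambda_3}{3\lambda_1}. \tag{9}$$

At a regular root, choose the output leg so that its $\gamma_i$ is non-zero. The first equation in (6) then gives

$$k_1^n\,\tau(\Omega a_1,a_2,a_3)+k_2^n\,\tau(a_1,\Omega a_2,a_3)+k_3^n\,\tau(a_1,a_2,\Omega a_3)=0. \tag{10}$$

Finally, define symmetric operators $\alpha(U)$, linear in $U\in\mathbb A$, by

$$\alpha(U)a=\Big(\frac1\lambda+\frac2\mu\Big)\Pi_\lambda(Ua),\qquad a\in\mathbb A_\lambda,\quad U\in\mathbb A_\mu. \tag{11}$$

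If $a$ has momentum $k$ and $U$ has momentum zero, then $\Pi_\lambda Q(a,U)=-\lambda k\,\alpha(U)a$.

**Lemma 1.** *For $n\geq3$:*

*(a) Every $\alpha(U)$ commutes with $\Omega$.*

*(b) $\mathcal K\mathcal K\subset\mathcal K$; equivalently, $\tau(\mathcal R,\mathcal K,\mathcal K)=0$.*

*(c) If $z\in\mathcal K\cap\mathbb A_{-2\lambda}$ and $a\in\mathcal R\cap\mathbb A_\lambda$, then $za\in\mathbb A_\lambda$.*

*Proof.* (a) Let $U\in\mathbb A_\mu$. If $\mu=-2\lambda$, then $\alpha(U)$ vanishes on $\mathbb A_\lambda$. Otherwise $(1,-1,0)$ is a regular root for $(\lambda,\lambda,\mu)$. There (10) reads $\tau(\Omega a,b,U)=\tau(a,\Omega^Tb,U)$ for $a,b\in\mathbb A_\lambda$, which is the claim.

(b) There is always a regular root with $k_1\neq0$. Apply (10) at that root, with $a_2,a_3\in\mathcal K$.

(c) Suppose $\tau(z,a,b)\neq0$ for some $b\in\mathbb A_\mu$ with $\mu\neq\lambda$. By (b), we may take $a$ and $b$ to be complex eigenvectors of $\Omega$ with non-zero eigenvalues $\nu,\nu'$. All roots for $(-2\lambda,\lambda,\mu)$ are regular and have $k_3\neq0$. In terms of $y=k_2/k_3$, they solve

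$$3y^3+6y^2+6y+2+\mu/\lambda=0.$$

By (10) they also solve $\nu y^n+\nu'=0$, so they all have the same modulus. If $y_0$ is a real root, the product of the other two is $y_0^2+2y_0+2>0$. Equality with $y_0^2$ forces $y_0=-1$, and hence $\mu=\lambda$, a contradiction. ∎

### The soft limit

**Lemma 2 (soft theorem).** *Let $n\geq4$, and let $a_i\in\mathbb A_{\lambda_i}$ for $i=1,2,3$. Suppose that the $\lambda_i$ are not all equal and that at least one $a_i$ lies in $\mathcal R$. For $U\in\mathbb A$, let $X_i$ be $\tau(a_1,a_2,a_3)$ with $a_i$ replaced by $\alpha(U)a_i$. Then:*

*(A) If the $\lambda_i$ are distinct and $\sum\lambda_i\neq0$, then $X_1=X_2=X_3=0$.*

*(B) If $\sum\lambda_i=0$, then $X_1=X_2=X_3$.*

*(C) If $\lambda_1=\lambda_2$, then $X_1=X_2=sX_3$, with $s\ne0$ as in (9).*

*Proof.* By multilinearity, we may take $a_0:=U$ and $a_1,a_2,a_3$ to be complex joint eigenvectors of $\Lambda$ and $\Omega$. Call their eigenvalues $\lambda_i,\nu_i$; we may assume $(\nu_1,\nu_2,\nu_3)\neq0$. Consider $\mathcal M$ with inputs $0,1,2$ and output $3$.

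Let $k^*$ be a regular three-wave root with $k_1^*k_2^*k_3^*\neq0$. Set

$$k_1=k_1^*+\eta,\qquad k_2=k_2^*,\qquad k_3=-k_0-k_1-k_2.$$

The derivative of $\sum_{i=0}^3\lambda_ik_i^3$ with respect to $k_0$ is $-3\lambda_3k_3^2\neq0$ at $\eta=k_0=0$. The four-wave resonance condition therefore defines an analytic function $k_0(\eta)$. Its order of vanishing at $\eta=0$ is the multiplicity of the root $k^*$.

We first show that $\sum_{i=0}^3\nu_ik_i^n$ does not vanish identically on this curve. Use $\xi=\lambda_1k_1^3$ as a local coordinate, and put $\beta=\lambda_2k_2^3\neq0$. Since $\lambda_3k_3^3=-(\xi+\beta)+O(\eta^3)$, the sum equals a non-trivial linear combination of

$$1,\qquad \xi^{q},\qquad (\xi+\beta)^{q},\qquad\text{with } q=n/3,$$

up to $O(\eta^3)$. The Wronskian of these functions is $-\beta q^2(q-1)\xi^{q-2}(\xi+\beta)^{q-2}\neq0$. Thus the sum vanishes to order at most two.

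Next we expand $\mathcal M$ on the curve. The three channels have the following denominators, where $\lambda'$ is the eigenvalue of the exchanged wave.

- In channel $(0i)$, with $i=1,2$, the denominator is $\lambda_0k_0^3+\lambda_ik_i^3-\lambda'(k_0+k_i)^3$. It vanishes at $\eta=0$ only for $\lambda'=\lambda_i$, and then equals $-3\lambda_ik_i^2k_0\,(1+O(k_0))$.
- In channel $(12)$, the denominator is $\lambda_1k_1^3+\lambda_2k_2^3-\lambda'(k_1+k_2)^3$. It vanishes at $\eta=0$ only for $\lambda'=\lambda_3$, and then equals $3\lambda_3k_3^2k_0\,(1+O(k_0))$.

In particular there are no poles for small $\eta\neq0$, so (7) implies $\mathcal M=0$ on the curve. On the other hand, the formula for $\Pi_\lambda Q(a,U)$ below (11) gives

$$\mathcal M=\frac{\gamma_3}{3k_0}\Big(\frac{X_1}{k_1}+\frac{X_2}{k_2}+\frac{X_3}{k_3}\Big)+O(1).$$

Here $k_3$ may be replaced by $-k_1-k_2$, since this only changes the $O(1)$ term. Because $\gamma_3\neq0$ at $k^*$, the binary quadratic form

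$$X_1k_2k_3+X_2k_3k_1+X_3k_1k_2\qquad(k_1+k_2+k_3=0)$$

vanishes at $k^*$ with at least the multiplicity of that root.

In case (A) the form has three zeros, counted with multiplicity, so it is zero. In case (B) it is proportional to $k_1k_2+k_2k_3+k_3k_1$. In case (C) it is proportional to $k_1k_2-sk_3^2=k_1k_2+s(k_2k_3+k_3k_1)$. ∎

## 4 Positive energy leaves only KdV and Hirota-Satsuma

We now assume $n\geq4$ and exhibit a summand of one of the two types.

### Step 1: diagonalizing the soft operators

Call the spaces $\mathcal R\cap\mathbb A_\lambda$ and $\mathcal K\cap\mathbb A_\lambda$ *blocks*. By Lemma 1(a), every $\alpha(U)$ preserves them. Let $Z$ be the span of those block vectors $a$ for which $\tau(a,b,c)=0$ whenever $b,c$ are block vectors and $(a,b,c)$ satisfies the hypotheses of Lemma 2. That lemma shows that $\alpha(U)$ preserves $Z$. Being symmetric, it also preserves $Z^\perp$.

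In cases (B) and (C), $\alpha(U)$ can be moved between the slots of $\tau$, up to fixed non-zero factors. Absorbing those factors, and writing $\alpha=\alpha(U)$ and $\tilde\alpha=\alpha(\tilde U)$, we find

$$\tau(\alpha\tilde\alpha a,b,c)=\tau(\tilde\alpha a,\alpha b,c)=\tau(a,\alpha b,\tilde\alpha c)=\tau(\alpha a,b,\tilde\alpha c)=\tau(\tilde\alpha\alpha a,b,c).$$

In case (A) the two ends vanish. Hence $[\alpha,\tilde\alpha]$ maps into $Z$, and the $\alpha(U)$ commute on $Z^\perp$.

Suppose that some $\mathbb J=Z\cap\mathcal R\cap\mathbb A_\lambda$ is non-zero, and let $a\in\mathbb J$. If $b\in\mathbb A_\mu$ with $\mu\neq\lambda$, then $ab=0$. If $b\in\mathbb A_\lambda$, then $ab\in\mathbb A_\lambda$, so $ab=\frac\lambda3\alpha(b)a\in\mathbb J$. Thus $\mathbb J$ is an ideal on which multiplications act as commuting symmetric operators. A common eigenvector spans a KdV summand, and we are done.

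We may therefore assume $\mathcal R\subset Z^\perp$. Choose an orthonormal basis of block vectors $e_a$, each lying in $Z$ or in $Z^\perp$, such that $\alpha(U)e_a=\alpha_a(U)e_a$ in the latter case. We write $a\in\mathcal R$ for $e_a\in\mathcal R$, and similarly for $\mathcal K$. By (11),

$$(\lambda_c+2\lambda_a)\,\tau_{abc}=\lambda_a^2\lambda_c\,\alpha_a(e_c)\,\delta_{ab}\qquad\text{if }e_a\in Z^\perp\text{ and }\lambda_b=\lambda_a. \tag{12}$$

Call a triple of indices *active* if $\tau_{abc}\neq0$ and at least one index is in $\mathcal R$. If its three eigenvalues coincide, (12) gives $a=b=c$. Otherwise its three vectors lie in $Z^\perp$, and Lemma 2 holds with $X_1,X_2,X_3$ replaced by the linear forms $\alpha_a,\alpha_b,\alpha_c$.

Fix an index in $\mathcal R$, and let $I$ be the set of indices linked to it by chains of active triples. The forms $\alpha_a$ with $a\in I$ are then non-zero multiples of one another, unless they all vanish.

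### Step 2: the forms $\alpha_a$ do not vanish

Suppose that they do. Choose $a\in I\cap\mathcal R$ with $|\lambda_a|$ maximal, and put $\lambda=\lambda_a$ and $z=e_a^2$. Then $z\neq0$, because $\theta(z)=\lambda$.

By (12), $z$ is a combination of vectors $e_c$ with $c\in I$ and $\lambda_c=-2\lambda$. Maximality gives $z\in\mathcal K$. A second use of (12) gives $z^2\in\mathbb A_{4\lambda}$, so

$$\theta\big((ze_a)^2\big)=\theta(z^3)=\langle\Lambda z,z^2\rangle=0.$$

However, $ze_a\in\mathbb A_\lambda$ by Lemma 1(c). Also $ze_a\neq0$, since $\theta(ze_a\,e_a)=-2\lambda\langle z,z\rangle$. Hence $\theta((ze_a)^2)=\lambda\langle ze_a,ze_a\rangle\neq0$, a contradiction.

### Step 3: the multiplication table

We can now write $\alpha_a=\pi_a\ell$ for $a\in I$, with $\pi_a\neq0$ and a fixed linear form $\ell\neq0$. Put $\ell_d=\ell(e_d)$ and $S=\{d:\ell_d\neq0\}$. For $a\in I$ and $d\in S$, eq. (12) gives

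$$\lambda_d\neq-2\lambda_a,\qquad \tau_{aad}=\frac{\lambda_a^2\pi_a\lambda_d\ell_d}{\lambda_d+2\lambda_a}\neq0. \tag{13}$$

Taking $a\in\mathcal R$ shows that $S\subset I$. Moreover, **$d$ is the only index in $I$ with eigenvalue $\lambda_d$**, since (12) would otherwise give $\tau_{ada}=0$ for another such index $a$. Case (C) then yields

$$\pi_a=\frac{\lambda_a-\lambda_d}{3\lambda_a}\,\pi_d\qquad(a\in I\cap\mathcal R,\ d\in S,\ a\neq d). \tag{14}$$

The prefactor is an injective function of $\lambda_a$, and it differs from 1 by (13). So two indices of $I\cap\mathcal R$ have the same $\pi$ exactly when they have the same $\lambda$.

If $I$ contains some $c\in\mathcal K$, then (13) and Lemma 1(b) force $S\subset\mathcal K$. Thus **either $I\subset\mathcal R$ or $S\subset\mathcal K$.**

Every active triple in $I$ is, up to order, of one of two kinds:

- an *ordinary* triple $(a,a,d)$ with $d\in S$;
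- an *exceptional* triple $(a,b,c)$ with $a,b\in\mathcal R$, $c\in\mathcal K$, $\lambda_a=\lambda_b=-\lambda_c/2$ and $\pi_a=\pi_b=\pi_c$.

Indeed, case (A) is excluded by Step 2. If the eigenvalues sum to zero, the three $\pi$'s agree while the $\lambda$'s do not, so the indices cannot all be in $\mathcal R$. By Lemma 1(b) exactly one is in $\mathcal K$, and the triple is exceptional. In all other cases two eigenvalues agree, and (12) makes the triple ordinary.

Exceptional triples occur only if $S\subset\mathcal K$, and by (13) they contain no index of $S$. Consequently

$$e_de_a=\frac{\tau_{aad}}{\lambda_a}e_a\qquad\big(a\in(I\cap\mathcal R)\setminus S,\ d\in S\big). \tag{15}$$

For such $a$ and $d$, the identity $\theta(e_a^2e_d^2)=\theta((e_ae_d)^2)$ reads

$$\sum_c\frac{\tau_{aac}\tau_{ddc}}{\lambda_c}=\frac{\tau_{aad}^2}{\lambda_a}.$$

Only $c\in S$ contribute, since by (12) any other $c$ would need $\lambda_c=-2\lambda_a=-2\lambda_d$. Inserting (13) and (14), and moving the term $c=d$ to the right, we obtain

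$$3\sum_{c\in S\setminus\{d\}}\frac{\lambda_c\,\ell_c^2}{(\lambda_c+2\lambda_a)(\lambda_c+2\lambda_d)}=-\frac{(\lambda_a+2\lambda_d)\,\ell_d^2}{(\lambda_d+2\lambda_a)^2}. \tag{16}$$

### Step 4: $S$ has one element

Suppose $|S|\geq2$. Rescaling $\theta$ rescales $\tau$ and $\Lambda$ together, so we may set any one eigenvalue equal to 1.

*First case: $I\subset\mathcal R$.* For two elements of $S$, eq. (14) holds in both directions. The ratio $r$ of their eigenvalues therefore obeys

$$r^2+7r+1=0. \tag{17}$$

Both solutions are negative. Three real numbers cannot have pairwise negative ratios, so $S=\{1,2\}$, say with $\lambda_1=1$ and $\lambda_2=r$. All active triples are ordinary, so $e_1,e_2$ span a subalgebra. Eqs. (13) and (14) give

$$\tau_{111}=\frac{(1-r)(1+2r)}{9r^2}\tau_{122},\qquad \tau_{222}=\frac{r(r+2)}{1-r}\tau_{112}.$$

Associativity requires $\tau_{111}\tau_{122}+\tau_{112}\tau_{222}/r=\tau_{112}^2+\tau_{122}^2/r$. With (17), this becomes

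$$(1+2r)\Big[\frac{\tau_{122}^2}{3r^2}+\frac{\tau_{112}^2}{1-r}\Big]=0.$$

This is impossible, because $r<0$, $r\neq-1/2$, and the $\tau$'s are real and non-zero.

*Second case: $S\subset\mathcal K$.* Fix $a\in I\cap\mathcal R$ and set $\lambda_a=1$. For $d\in S$, define $y_d=(2\lambda_d+1)/(\lambda_d-1)$. These numbers are finite and distinct.

Take $c\neq d$ in $S$. Consider $\mathcal M$ with inputs $e_a,e_a,e_d$ and output $e_d$, on the resonant conic

$$k_1+k_2=1=-(k_3+k_4),\qquad 1-3k_1k_2=\lambda_d(1-3k_3k_4).$$

This conic is irreducible because $\lambda_d\neq1$, so $h$ has only finitely many poles on it. Since $\Omega e_d=0$ and $e_a\in\mathcal R$, the relevant eigenvalues of $\delta_\Omega$ are $\nu_1k_1^n+\nu_2k_2^n$ with $\nu_1\nu_2\neq0$. None of them vanishes identically on the conic. By (7), $\mathcal M$ does.

Choose a point of the conic where $1-3k_1k_2=\lambda_c$. All four momenta are non-zero there, because $\lambda_c\neq1,\lambda_d$. The exchange of $e_c$ in channel $(12)$ has a pole at this point. Its numerator is $\tau_{aac}\tau_{ddc}$ times two factors $\gamma$, and these are non-zero by (8) and (13). No other term of that channel is singular there, since $c$ is the only index of $I$ with eigenvalue $\lambda_c$.

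The pole must therefore be cancelled by another channel, in which only $e_a$ is exchanged, by (15). So for some ordering $\{i,j\}=\{1,2\}$, and with $\kappa=k_i+k_3$, we have

$$k_i^3+\lambda_dk_3^3=\kappa^3,\qquad k_j^3+\lambda_dk_4^3=-\kappa^3.$$

The second equation follows from the first and the resonance condition. Dividing them by $k_3=\kappa-k_i$ and $k_4=-\kappa-k_j$ respectively, we see that $\rho=\kappa/k_i$ and $\rho'=-\kappa/k_j$ both solve $X^2-y_dX+1=0$.

Now $\rho/\rho'=-k_j/k_i\neq1$. Hence $\rho'=1/\rho$ and $-k_j/k_i=\rho^2$. At the chosen point, $-k_1/k_2-k_2/k_1=y_c$. We conclude that

$$y_c=y_d^2-2\qquad\text{for all }c\neq d\text{ in }S.$$

It follows that $|S|=2$ and $y_c+y_d=-1$. Thus $y_c,y_d$ are the roots of $y^2+y-1$, and $\lambda_c,\lambda_d$ are the roots of $5\lambda^2+5\lambda-1$. Label them so that $0<\lambda_d<1$ and $\lambda_c=-1-\lambda_d$. The left side of (16) is then positive and the right side is negative, a contradiction.

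### Step 5: identifying the summand

Let $S=\{d\}$. If $I\cap\mathcal R=\{d\}$, then $I=\{d\}$ and $e_d$ spans a KdV summand. Otherwise, (16) gives $\lambda_a=-2\lambda_d$ for every $a\in(I\cap\mathcal R)\setminus\{d\}$.

Let $W$ be the span of these $e_a$. They share the same form $\alpha_a$, and $e_d$ acts on $W$ as a scalar $\chi\neq0$. Any other basis vector $e_b$ of their block with $\alpha_b=\alpha_a$ would have $\tau_{bbd}\neq0$, and would thus belong to $W$. So $W$ is a full joint eigenspace of the $\alpha(U)$ in that block, and $\Omega$ preserves it by Lemma 1(a).

We claim that $\dim W=1$. Let $v,w\in W$ be orthogonal, and put $z=vw$. Only exceptional triples contribute to $z$, so $z\in\mathbb A_{4\lambda_d}$ and $\alpha(e_d)z=\alpha_a(e_d)z$. Associativity gives $e_dz=\chi z$. By (11),

$$\Big(\frac1{4\lambda_d}+\frac2{\lambda_d}\Big)\chi z=\Big(-\frac1{2\lambda_d}+\frac2{\lambda_d}\Big)\chi z,$$

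so $z=0$.

If $v,w$ were orthonormal, applying this to $(v,w)$ and to $(v+w,v-w)$ would give $vw=0$ and $v^2=w^2$. Then $\theta(v^4)=0$. But $v^2$ is a non-zero element of $\mathbb A_{\lambda_d}\oplus\mathbb A_{4\lambda_d}$, where $\Lambda$ is definite. This contradiction proves the claim.

Thus $W=\mathbb Re_a$, and $\Omega e_a=\nu e_a$ with $\nu$ real and non-zero. So $\Omega$ is not antisymmetric, which means that $n$ is odd. If $d$ were in $\mathcal K$, eq. (10) for the triple $(a,a,d)$ at the regular root $(1,i,-1-i)$ would give $\nu(1+i^n)\tau_{aad}=0$. This is false for odd $n$.

Therefore $I=\{a,d\}\subset\mathcal R$, and the only non-zero couplings involving these indices are $\tau_{ddd}$ and $\tau_{aad}$. The vectors $e_a,e_d$ span a summand. Its unit $\mathbf 1$ is proportional to $e_d$, and so is $e_a^2$. Since $\theta(e_a^2)=-2\lambda_d$ and $\theta(\mathbf 1)=\lambda_d\langle\mathbf 1,\mathbf 1\rangle$, the square $e_a^2$ is a negative multiple of $\mathbf 1$. This is a Hirota-Satsuma summand, and part (i) of the theorem is proved.

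### Charges of low weight

For part (ii), let the system be indecomposable. Weight 3 was excluded at the start of section 3, so only weights 2 and 4 remain.

In weight 2, eq. (1) gives $\frac{d}{dt}\int\langle u,z\rangle dx=-\int\langle u,zu'\rangle dx$. This vanishes for all $u$ exactly when multiplication by $z$ is symmetric. That multiplication is also symmetric for $\theta(ab)$, so it then commutes with $\Lambda$, and its eigenspaces are summands. Hence $z$ is a multiple of 1.

In weight 4, let $Y_\mu$ be the eigenspaces of $M$. Lemma 1(b), applied to $F-\mu H$, shows that each $Y_\mu$ is a subalgebra. Let $1_\mu$ be the component of 1 in $Y_\mu$. For $a,b\in Y_\mu$ we have $\theta(ab1_\mu)=\theta(ab)$, so $1_\mu$ is the unit of $Y_\mu$.

Multiplications by the $1_\mu$ are thus projections that sum to the identity. Taking traces shows that their ranks add up to $N$, so their mutual products vanish. The $Y_\mu$ are therefore summands, and $M$ is a scalar. This completes the proof of the theorem. ∎

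## 5 The non-relativistic limit is not integrable

Every multiplication operator in $\mathbb R^N$ has real spectrum, and this property survives any limit of the structure constants. It fails in an algebra with a summand $\mathbb C$. The Hirota-Satsuma case thus drops out, and we obtain the following.

**Corollary.** *Consider the coupled KdV equations (2), or any limit of them of the form (1) with positive-definite energy and non-degenerate central charges. A higher charge exists if and only if a single KdV field decouples from all the others.*

For $\mathbb R[\epsilon]/(\epsilon^N)$ with $N\geq2$, no decoupling is possible, because the algebra is not a direct sum of two non-zero ideals. All these limits therefore have only the charges $J$ and $H$. In particular:

**For all $E>0$, $CE>D^2$, $c_2\neq0$ and all $c_1$, the charges of the non-relativistic system (3) are the linear combinations of $\int j\,dx$ and $H$.**

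The same conclusion holds at finite $V$, for two fields with non-zero central charges and a non-zero mutual coupling. The number of local charges is two both before and after the contraction.

One can see directly where the identification made in [3] fails. The types in Sakovich's list [4] have fixed numerical coefficients, up to linear changes of fields and rescalings of time. The dispersion matrix of his type (iv) is

$$\begin{pmatrix}1&-9\\1&-5\end{pmatrix},$$

which has the double eigenvalue $-2$. That of (3) has determinant $-(CE-D^2)c_2^2/144<0$, so its eigenvalues have opposite signs. The two systems are never equivalent under those transformations. The dispersion ratio of Sakovich's type (v) solves (17), which is the case that positivity eliminated in Step 4.

The result also bears on the ultra-relativistic limit $V\to0$. In the variables of [3], the fields $T(x)$ and $-\bar T(-x)$ equal $(j\pm p/V)/2$, and they generate two Virasoro algebras with central charges $c$ and $-\bar c$. Allowing a coupling $T(x)\bar T(-x)$, which lies outside the ansatz of [3], thus reproduces the construction of section 2 with $V$ replaced by $1/V$. This yields local positive-energy limits, but they are again given by (3) and have no higher charge.

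Positivity cannot be dropped from the corollary: for $E=0$ and $D\neq0$, system (3) is the integrable one of [5]. We have not treated degenerate central charges, such as $c_2=0$, or non-local conserved quantities. Within our assumptions, the only interacting system with both positive energy and higher charges is (5), which belongs to the complex Virasoro algebra and corresponds to an imaginary value of $V$.
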